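\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\begin{center}
{\large\bf Non Degeneracy and Geodesic Completeness\\ in Semi-Classical Dilaton-Gravity}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
A family of two dimensional dilaton-gravity Lagrangians, equal to spherically reduced Einstein gravity outside a core, is coupled to conformal matter and its one-loop anomaly. Classically, all of them have regular black holes. With the back-reaction included, it is proved that collapse is free of singularities for all infalling matter of finite energy if and only if the kinetic term is non degenerate. The space-time is then globally hyperbolic and geodesically complete, and its curvature is bounded in terms of the total energy. An event horizon always forms, and the Hawking radiation carries away exactly the energy that fell in.

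\section{Introduction}

Hawking's calculation of black hole radiance [1] does not say what the radiation does to the singularity. In two dimensions the question can be posed precisely, because the conformal anomaly fixes the stress tensor of the matter [2]. Callan, Giddings, Harvey and Strominger [3] used this to write down closed equations for an evaporating black hole. Their solutions were soon found to be singular at the value of the dilaton where the one-loop kinetic term degenerates [4].

Mohammedi [5] proposed to remove the singularity by removing the degeneracy. In his Weyl invariant model with two dilatons, the semi-classical equations force the metric to be flat. He assumed, but did not show, that the classical black holes form by collapse. We shall see that they do, and that the resulting solution is still singular although its metric is flat. It is therefore left open whether non degeneracy can make a whole collapse space-time regular.

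Later work has given partial answers. The Liouville-type models [6] are non degenerate and soluble, but their black holes radiate for ever and their mass is unbounded below [7]. In refs.[8] the radiation is stopped by a boundary condition at a singularity. Regular static black holes were constructed in refs.[9], and evaporation towards a remnant was followed numerically in ref.[10]. The work closest to ours is by Barenboim, Frolov and Kunstatter [11], whose form of the action we use. They noted that a singularity is expected where the kinetic term degenerates. For a non degenerate Bardeen-like model they found regular evolutions of a thin shell, numerically and for small masses only. The possible end points of a variant of that model are classified in ref.[12] under assumed asymptotic forms. A negative central charge also removes the singularity, but the flux then never switches off [13]. To our knowledge, geodesic completeness under general collapse has not been proved for any semi-classical model with a Schwarzschild exterior.

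In this paper we prove it, and we show that non degeneracy is the exact criterion within a family of Lagrangians depending on a free function. The matter has positive central charge, and its energy and profile are arbitrary. We impose no boundary, and make no adiabatic or weak field approximation. Section two describes the classical theory. In section three we add the anomaly and state the result. The solutions are constructed in section four and their curvature is bounded in section five. Their late-time behaviour, found in section six, leads to completeness in section seven. The degenerate case is treated in section eight.

\section{The Classical Lagrangian}

Consider a metric, a real dilaton $r$ and $N$ scalar fields, with the action [11]
\begin{equation}\label{act}
S=\frac{\kappa}{2\pi}\int d^2x\sqrt{-g}\left[A(r)R+A''(r)\left((\nabla r)^2+1\right)\right]
-\frac1{4\pi}\sum_{i=1}^N\int d^2x\sqrt{-g}\,(\nabla f^i)^2 .
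\end{equation}
We set $\hbar=1$, and the factor $\kappa=N/12$ is extracted for later convenience. The model is specified by
\begin{equation}
J=A',\qquad h=1/J .
\end{equation}
The choice $h=\delta/r$, with $\delta=NG/12\pi$, is the spherical reduction of Einstein gravity with Newton constant $G$. We keep this form outside a core of size $\ell>0$. A function $h$ will be called \emph{admissible} if it is smooth and convex on the whole real line and
\begin{equation}\label{adm}
h=\delta/r\quad(r\ge\ell),\qquad h''=0\quad(r\le0).
\end{equation}
It follows that $h>0$ and $h'<0$ everywhere.

The infalling matter $f^i(v)$ enters only through its flux
\begin{equation}
T(v)=\frac1{2\kappa}\sum_i(\partial_vf^i)^2,\qquad M(v)=\int_0^vT,\qquad M_0=M(\infty).
\end{equation}
By a \emph{flux} we mean any smooth $T\ge0$ which vanishes for $v\le0$ and has $M_0<\infty$. Its physical energy is $\kappa M_0/\pi$. The classical solution is
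\begin{equation}\label{vaidya}
ds^2=-\left(1-2M(v)h(r)\right)dv^2+2\,dv\,dr,\qquad R=2M(v)h''(r).
\end{equation}
For every admissible $h$ this is a black hole with a single horizon and bounded curvature. The Schwarzschild singularity is replaced by an infinite flat region $r\le0$.

The classical action of ref.[5] contains a metric $g$ and two dilatons $\theta$ and $\psi$. In terms of the Weyl invariant fields $\bar g=e^{-2\theta}g$ and $r=\psi$, it is (\ref{act}) with $h\propto1/r$ for all $r>0$. The anomaly term of that paper is built from $g$. If $g$ is the Minkowski metric and the state functions $t_\pm$ vanish, its semi-classical equations (3.4) and (3.5) reduce to the classical equations for $\bar g$ and $\psi$. The Vaidya metric (\ref{vaidya}), written in null coordinates as $\bar g=e^{-2\theta}g$, is therefore an exact collapse solution of that theory. Along a trapped outgoing ray $\psi$ reaches zero at finite $v$, that is, at a finite affine distance for $g$. The curvature of $\bar g$ diverges there, and the kinetic determinant of ref.[5], which is proportional to $\psi^2$, vanishes. Flatness of $g$ thus does not imply regularity, and one has to control all the fields together with the geodesics.

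\section{Including the Back-Reaction}

We add to (\ref{act}) the Polyakov term $-(\kappa/8\pi)\int\sqrt{-g}\,R\,\Box^{-1}R$, which gives the back-reaction at large $N$. In the gauge $ds^2=-e^{2\rho}du\,dv$, where $R=8e^{-2\rho}\rho_{uv}$, the equations of motion are
\begin{equation}\label{eom}
\begin{aligned}
\rho_{uv}+A'r_{uv}+A''\left(r_ur_v+\tfrac14e^{2\rho}\right)&=0,\\
2A'\rho_{uv}+2A''r_{uv}+A'''\left(r_ur_v+\tfrac14e^{2\rho}\right)&=0 .
\end{aligned}
\end{equation}
The quantum state is a coherent excitation of the incoming vacuum, so the constraints read
\begin{equation}\label{con}
\begin{aligned}
A'(r_{uu}-2\rho_ur_u)+\rho_{uu}-\rho_u^2&=0,\\
A'(r_{vv}-2\rho_vr_v)+\rho_{vv}-\rho_v^2&=-T(v).
\end{aligned}
\end{equation}
For $r\ge\ell$ these are the usual equations for spherical evaporation [14]. For any $h$ they have the vacuum solution $\rho=0$, $r=(v-u)/2$.

A \emph{collapse solution} is a smooth solution which equals this vacuum for $v\le0$ and is asymptotically flat in the past. The latter means that as $u\to-\infty$, uniformly for bounded $v$,
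\begin{equation}\label{fall}
r+\tfrac u2=O(1),\quad \rho=O(u^{-2}),\quad r_u+\tfrac12=O(u^{-2}),\quad
\rho_v\to0,\quad J\left(\tfrac12-r_v\right)\to M(v).
\end{equation}

The kinetic term of $(\rho,r)$ defines a target space metric
\begin{equation}
\mathcal G=-\begin{pmatrix}1&A'\\A'&A''\end{pmatrix},\qquad \det\mathcal G=-J^2(1+h').
\end{equation}
Since $h'\to0$ at large $r$, the Lagrangian is non degenerate precisely when $h'>-1$ everywhere. Admissible functions with this property exist whenever $\ell^2>\delta$: one lets $h'$ increase smoothly from a constant in $(-1,-\delta/\ell^2)$ to $-\delta/r^2$. We can now state the result.

\medskip
\noindent{\bf Theorem.} {\it Let $h$ be admissible.

{\rm(A)} If the kinetic term is non degenerate, every flux has a unique collapse solution on the whole $(u,v)$ plane. The space-time is globally hyperbolic, and all its timelike, null and spacelike geodesics are complete. It is flat for $r\le0$, and $|R|\le C(1+r)^{-3}$ for $r\ge0$, where $C$ depends only on $h$ and $M_0$.

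{\rm(B)} If in addition $M_0>0$, an event horizon forms. Future null infinity outside it is complete, and the total energy of the Hawking radiation is $\kappa M_0/\pi$.

{\rm(C)} If the kinetic term degenerates somewhere, then for every $M_0>0$ there is a flux of that energy for which $R$ is unbounded on a null geodesic of finite affine length.}
\medskip

Where $h'>-1$, we diagonalise the kinetic term as in refs.[6,7] by setting
\begin{equation}
s=\sqrt{1+h'},\qquad B'=sJ,\qquad X=\rho+A(r),\qquad Y=B(r).
\end{equation}
Using $J'=J^2(1-s^2)$, equations (\ref{eom}) and (\ref{con}) become
\begin{gather}
X_{uv}=-\tfrac14e^{2\rho}A''=-e^{2X}W(Y),\qquad Y_{uv}=\beta X_{uv},\label{wave}\\
X_u^2-X_{uu}-Y_u^2=0,\qquad X_v^2-X_{vv}-Y_v^2=T,\label{conXY}
\end{gather}
where
\begin{equation}
W=\tfrac14A''e^{-2A}>0,\qquad \beta=\frac{B''}{A''}=s+\frac{s'J}{J'},\qquad \frac{d\ln W}{dY}=-2\beta .
\end{equation}
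By (\ref{wave}), the left-hand side of the first constraint depends only on $u$, and that of the second only on $v$.

Until section eight we assume non degeneracy and write $b=s(0)\in(0,1)$. Convexity of $h$ gives $s'\ge0$. We have $\beta=s=b$ for $r\le0$, and $\beta=1/s$ for $r\ge\ell$. Hence $b\le\beta\le\beta_1$ for some constant $\beta_1>1$, and $d\beta/dY$ is bounded. At large $r$, $s'=O(r^{-3})$. Finally, $J$ decays only like $1/|r|$ as $r\to-\infty$, so $B$ maps the real line onto itself.

\section{Constructing the Solutions}

We first put the equations in first order form. On $v=0$ we have $-X_u=J/2$ and $-Y_u=sJ/2$. By (\ref{wave}) both quantities increase along outgoing rays, and their increments are in the ratio $\beta$. Therefore $X_u<0$, $r_u<0$ and
\begin{equation}\label{zeta}
b\le\zeta\le\beta_1,\qquad \zeta\equiv Y_u/X_u .
\end{equation}
We may thus use $r$ as a parameter on ingoing rays. We write $\partial_r=r_u^{-1}\partial_u$, and $\phi[v,r]$ for a field $\phi$ regarded as a function of $v$ and $r$. A subscript $v$ always denotes the derivative at fixed $u$.

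Introduce
\begin{equation}
L=\frac{e^{2\rho}}{2|r_u|},\qquad m=J\left(\tfrac12L-r_v\right).
\end{equation}
Equations (\ref{wave}) say that $\partial_rX_v=\frac12LA''$ and $\partial_rY_v=\frac12LB''$. Since $Y_v=B'r_v$ and $\rho_v=X_v-Y_v/s$, they are equivalent to
\begin{equation}\label{rad0}
\partial_r(r_v)=\frac{B''}{B'}\,hm,\qquad \partial_r\rho_v=-\frac{s'}{s}\,m .
\end{equation}
In particular,
\begin{equation}\label{curv}
R=\frac{4s'm}{sL}=\frac{2s'J}{s}\left(1+4e^{-2\rho}r_ur_v\right).
\end{equation}

The variables on which the proof rests are
\begin{equation}
n=\frac{e^{2\rho}J}{2|X_u|},\qquad k=J(\zeta-s),\qquad E=\tfrac12nJ-X_v,\qquad a=\rho_v,\qquad H=E+a .
\end{equation}
From the definitions,
\begin{equation}\label{alg}
\zeta=s+hk,\qquad L=\frac{ns}{\zeta},\qquad r_v=\frac n2-hH,\qquad m=H-\frac{nk}{2\zeta}.
\end{equation}
Along ingoing rays $\partial_rX=sJ/\zeta$, and the first constraint gives $\partial_r\ln|X_u|=sJ(1-\zeta^2)/\zeta$. Differentiating the definitions, and using (\ref{rad0}) for the last equation, we obtain
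\begin{equation}\label{rad}
\begin{gathered}
\partial_r\rho=-\frac k\zeta,\qquad
\partial_r\ln n=k\Big(s-\frac1\zeta\Big)=\frac{k(h'+shk)}{\zeta},\\
\partial_rE=\tfrac12Lk^2,\qquad
\partial_r(sa)=-s'\Big(E-\frac{nk}{2\zeta}\Big).
\end{gathered}
\end{equation}
Along outgoing rays (\ref{wave}) gives $(\ln|X_u|)_v=\frac12nJ(1-s^2)$ and $\zeta_v=(\beta-\zeta)(\ln|X_u|)_v$. We combine these with the second constraint, in which $X_v=\frac12nJ-E$ and $Y_v=s(\frac12nJ-H)$. The result is
\begin{equation}\label{out}
k_v=H(s'+h'k),\qquad (\ln n)_v=2a+h'H,\qquad E_v=s^2H^2-E^2+T .
\end{equation}
In the vacuum $k=E=a=0$ and $n=1$.

We now solve the equations near past null infinity. Integrating $\partial_rY_v=\frac12LB''$ and (\ref{rad0}) with the conditions (\ref{fall}) gives
\begin{equation}\label{ode}
\begin{gathered}
sm=M(v)+\tfrac12(L-1)B'+\tfrac12\int_r^\infty(L-1)B''\,dr',\\
r_v=\tfrac12L-hm,\qquad \rho_v=\int_r^\infty\frac{s'}{s}\,m\,dr' .
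\end{gathered}
\end{equation}
Put $x=-u/2$, so that $L=e^{2\rho}/\partial_xr$, and fix $r_0\ge0$. Then (\ref{ode}) is an ordinary differential equation in $v$ for the pair $(r-x,\rho)$, in the Banach space with norm
\begin{equation}
\sup_{x\ge r_0}\Big\{|r-x|+(1+x^2)\big(|\partial_xr-1|+|\rho|\big)\Big\}.
\end{equation}
Indeed $L-1=O(x^{-2})$ and $B''$ is bounded, so $m=M(v)+O(1/x)$. By (\ref{rad0}), $\partial_x(r_v)$ and $\rho_v$ are then $O(x^{-2})$. The right-hand side is smooth near the origin of this space, with bounds that involve the flux only through $M_0$. Picard's theorem therefore gives a unique solution for $0\le v\le V_0(r_0,M_0)$, of norm $O(v)$ uniformly in the flux.

On a ball of any fixed radius, the right-hand side is smooth for large $r_0$ and has norm at most $C_0(1+M_0)+O(1/r_0)$, where $C_0$ depends only on $h$. Given $V$, we take the radius larger than $2C_0(1+M_0)V$ and then take $r_0$ large. The solution then exists on $x\ge r_0$ up to $v=V$.

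This solution satisfies (\ref{wave}) and (\ref{fall}). It is smooth, as one sees by repeatedly differentiating the integrated form of (\ref{wave}). Integrating the second equation in (\ref{rad0}) over $v$ gives
\begin{equation}\label{rhou}
\rho_u=O(|u|^{-3})\qquad(u\to-\infty,\ v\le V).
\end{equation}
The first constraint holds because it holds on $v=0$. The left-hand side of the second is some function $\tilde T(v)$, and (\ref{out}) holds with $\tilde T$ in place of $T$. By (\ref{alg}), (\ref{rad}) and (\ref{rhou}), $E\to M(v)$ as $u\to-\infty$, while $a\to0$ and $s\to1$. The last equation in (\ref{out}) then gives $\int_0^v\tilde T=M(v)$, so $\tilde T=T$.

It remains to solve (\ref{wave}) on a finite rectangle $[-2r_0,u_1]\times[0,V]$, with data on its two past sides. A semilinear characteristic problem of this kind has a unique smooth solution for as long as $X$ and $Y$ stay bounded. Let $X_0$ and $Y_0$ be the free fields with the same data. Then
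\begin{equation}
X=X_0-I_1,\qquad Y=Y_0-I_2,\qquad I_1=\iint e^{2X}W,\qquad I_2=\iint\beta\,e^{2X}W,
\end{equation}
where the integrals extend over the past of the point. Since $I_1\ge0$, the function $e^{2X}W$ is bounded wherever $r\ge0$. Elsewhere $\beta=b$, so $I_2\le bI_1+{\rm const}$. But $W\propto e^{-2bY}$ for $r\le0$, so there
\begin{equation}
\ln\left(e^{2X}W\right)\le{\rm const}-2I_1+2bI_2\le{\rm const}-2(1-b^2)I_1 .
\end{equation}
Hence $e^{2X}W$ is bounded throughout, and so are $X$ and $Y$. The constraints propagate. As $u_1$ and $V$ are arbitrary, the collapse solution exists and is unique on the whole plane. Being conformal to all of Minkowski space, it is globally hyperbolic.

For $u,v\ge0$, the inequality $Y_{uv}<0$ gives $Y(u,v)\le Y(u,0)+Y(0,v)-Y(0,0)$. Therefore $r\to-\infty$ as $u\to\infty$, uniformly for bounded $v$, and $(v,r)$ are global coordinates.

\section{Bounding the Curvature}

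In this section $C$ denotes constants depending only on $h$ and $M_0$. By (\ref{out}) we have $E_v\ge-E^2$, and $E$ vanishes initially, so it cannot become negative. By (\ref{rad}) it increases along each ingoing ray towards its value $M(v)$ at $r=\infty$. Thus
\begin{equation}\label{pos}
0\le E\le M_0,\qquad \int_{-\infty}^\infty\tfrac12Lk^2\,dr\le M_0 .
\end{equation}
This is a quasi-local relative of the positive energy theorems of refs.[15].

Next we bound $n$ for $r\ge0$. The inequality $|h'k|\le shk^2+h'^2/4sh$, together with (\ref{zeta}) and (\ref{rad}), gives
\begin{equation}
\partial_r\ln n\ge-C\,\frac{h'^2}{h},\qquad \partial_rn\le4h\,\partial_rE+Cn\,\frac{h'^2}{h}.
\end{equation}
Here $h'^2/h=O(r^{-3})$, and $n\to1$ at infinity. Integrating the first inequality gives $n\le1+C(1+r)^{-2}$. The second then gives $n\ge1-C(1+r)^{-1}$. On any bounded interval of $r$, both $k$ and $\partial_r\ln n$ are bounded by (\ref{zeta}), so $n$ stays away from zero down to $r=0$.

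For $a$ we integrate the last equation in (\ref{rad}) and apply the Schwarz inequality with (\ref{pos}):
\begin{equation}
|sa|\le M_0(1-s)+C\Big(\int_r^\infty s'^2\,dr'\Big)^{1/2}.
\end{equation}
Altogether, for $r\ge0$,
\begin{equation}\label{bounds}
C^{-1}\le n,L\le C,\qquad |n-1|\le\frac C{1+r},\qquad |a|\le\frac C{(1+r)^2}.
\end{equation}

By (\ref{alg}) there is now a radius $r_1$, depending only on $h$ and $M_0$, such that $r_v\ge1/4$ for $r\ge r_1$. Every outgoing ray in this region has crossed $r=r_1$, where $k$ is bounded. Along it, (\ref{out}) gives $|dk/dr|\le C(1+|k|)/r^2$. Therefore, for all $r\ge0$,
\begin{equation}\label{kb}
|k|\le C,\qquad |m|\le C,\qquad |\partial_r(r_v)|\le C(1+r)^{-2}.
\end{equation}
Equation (\ref{curv}) now yields the curvature bound in (A). It also shows that $R=0$ for $r\le0$.

We shall need one derivative of $k$. Differentiating the second equation in (\ref{wave}) gives
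\begin{equation}
\partial_vY_{uu}=X_{uv}\Big[\frac{d\beta}{dY}Y_u+2\beta(X_u-\beta Y_u)\Big],
\end{equation}
whose modulus is at most $C\,\partial_v(X_u^2)$. On $v=0$ we have $Y_{uu}=\beta(1-s^2)X_u^2$, so $|Y_{uu}|\le CX_u^2$ everywhere. The first constraint gives the same bound for $X_{uu}$. Hence $|\zeta_u|\le C|X_u|$, that is, $|\partial_r\zeta|\le CJ$. It follows that $\partial_rk$ is bounded, uniformly in $v$, on every bounded interval of $r$.

\section{The Late-Time Behaviour}

A bound on the curvature does not exclude incomplete geodesics, as the example of a Cauchy horizon shows. To exclude them we prove that the region $r\ge0$ eventually contains no trapped points. We start at null infinity and work inwards.

The outgoing rays that reach $r>r_1$ go on to $r=\infty$. They form an interval $u<u_H\le\infty$, and at any fixed $r\ge r_1$ we have $u\to u_H$ as $v\to\infty$. Wherever $r_v>0$, the equations along outgoing rays can be written as
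\begin{equation}\label{outr}
\frac{dk}{dr}=\frac{H(s'+h'k)}{r_v},\qquad
\frac{dE}{dr}=\frac{h'H^2+a(2E+a)+T}{r_v}.
\end{equation}
So $k$ and $E$ have limits along each escaping ray, and for $r\ge r_1$
\begin{equation}\label{tail}
|k-k_\infty(u)|\le C/r,\qquad |E-E_\infty(u)|\le C/r+M_0-M(v).
\end{equation}
Moreover $(\ln|r_u|)_v=\partial_r(r_v)$ is integrable along these rays by (\ref{kb}). The width in $r$ of a beam of rays therefore changes by at most a constant factor beyond $r_1$. By (\ref{rad}) and (\ref{pos}), $E_\infty$ decreases to a limit $E_*\ge0$ as $u\to u_H$.

We claim that $k_\infty\to0$ as $u\to u_H$. Suppose instead that $|k_\infty(u_j)|\ge5\eta>0$ along a sequence $u_j\to u_H$. Choose $\bar r\ge r_1$ so that the first bound in (\ref{tail}) is at most $\eta$ for $r\ge\bar r$. When the ray $u_j$ is at $r=\bar r+1$, it has $|k|\ge4\eta$. By the bound on $\partial_rk$, at that time $|k|\ge3\eta$ on an interval $[\bar r+1-d,\bar r+1]$, with $0<d\le1$ independent of $j$. The rays through this interval keep $|k|\ge\eta$ and a total width of at least $d/C$. Then $\partial_rE=\frac12Lk^2$ gives $E_\infty(u_j)-E_*\ge\eta^2d/C$ for every $j$, which is impossible. Consequently, for all $r\ge0$,
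\begin{equation}\label{far}
\limsup_{v\to\infty}\big(|k|+|E-E_*|+|n-1|\big)[v,r]\le\frac{C}{1+r}.
\end{equation}

Let us call $r_2\in[0,r_1]$ \emph{untrapped} if $r_v$ is bounded below by a positive constant on $r\ge r_2$ for all sufficiently large $v$. We know that $r_1$ is untrapped. We first show that, if $r_2$ is untrapped, the fields converge as $v\to\infty$ at each $r\ge r_2$.

For a bounded field $\phi$ define
\begin{equation}
\osc\phi\,(r)=\limsup_{v\to\infty}\phi[v,r]-\liminf_{v\to\infty}\phi[v,r].
\end{equation}
Suppose that $d\phi/dr=F$ between $r$ and $\bar r$, along either family of null rays, with $F$ bounded. The values of $v$ on such a segment tend to infinity together, so Fatou's lemma gives
\begin{equation}\label{fatou}
\osc\phi\,(r)\le\osc\phi\,(\bar r)+\int_r^{\bar r}\osc F\,dr' .
\end{equation}
We apply this to $sa$ and $\ln n$ using (\ref{rad}), and to $k$ and $E$ using (\ref{outr}). The term $T$ contributes at most $M_0-M(v)$ to the change in $E$ and drops out. The boundary terms vanish as $\bar r\to\infty$, by (\ref{bounds}) and (\ref{far}). The right-hand sides are rational in $E,k,n,a$, and their denominators $\zeta$ and $r_v$ are bounded away from zero.

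Let $\Omega(r)$ be the supremum over $r'\ge r$ of $\osc E+\osc k+\osc n$. The equation for $a$ carries the factor $s'=O(r^{-3})$, so
\begin{equation}\label{osca}
\osc a\,(r)\le C(1+r)^{-2}\,\Omega(r).
\end{equation}
The other three right-hand sides have Lipschitz constants $O(r^{-2})$ in $E$, $k$ and $n$. For $\ln n$ this uses the decay of $k$ in (\ref{far}), and for $E$ it uses the decay of $a$ in (\ref{bounds}). Their Lipschitz constants in $a$ are bounded, which suffices by (\ref{osca}). Thus, for some constant $C'$,
\begin{equation}
\Omega(r)\le C'\int_r^\infty\frac{\Omega(r')}{(1+r')^2}\,dr'\qquad(r\ge r_2).
\end{equation}
Since $\Omega$ is bounded, Gronwall's inequality gives $\Omega=0$. Hence $E$, $k$, $n$ and $a$ converge.

To find the limits, consider the time derivatives at fixed $r$. By (\ref{rad}) and (\ref{out}) they are
\begin{equation}\label{dots}
\frac{d}{dv}\rho[v,r]=a+\frac{r_vk}{\zeta},\qquad
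\frac{d}{dv}\ln n[v,r]=2a+h'H-r_vk\Big(s-\frac1\zeta\Big),
\end{equation}
so both converge. The second limit is zero because $\ln n$ is bounded. The first is independent of $r$, because $\rho[v,r]-\rho[v,\bar r]=\int_r^{\bar r}(k/\zeta)\,dr'$ is bounded in $v$. It tends to zero at large $r$ by (\ref{bounds}) and (\ref{far}), so it vanishes too. The limiting fields therefore obey $a=-r_vk/\zeta$ and $h'H=r_vk(s+1/\zeta)$. With (\ref{alg}) these relations become
\begin{equation}\label{static}
\frac n2(1-s^2)=r_v\,\frac{s(1-\zeta^2)}{\zeta},\qquad
E=-\frac{s(s+\zeta)}{(1-s^2)\zeta}\,r_vk .
\end{equation}

As $r_v>0$, the first relation shows that the limit of $r_v$ at $r_2$ is at least $\frac12bn|h'|$. By (\ref{bounds}) this exceeds a positive constant which does not depend on $r_2\in[0,r_1]$. The bound (\ref{kb}) on $\partial_r(r_v)$ then shows that $\max(0,r_2-d_0)$ is untrapped, for a fixed $d_0>0$. After finitely many steps we reach $r_2=0$. There are thus constants $c>0$ and $v_2$ such that
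\begin{equation}\label{untrap}
r_v\ge c\qquad\text{for }r\ge0,\ v\ge v_2 .
\end{equation}

The second relation in (\ref{static}) identifies the final state. At $r=0$ we have $s=b$, so $k\ge0$ by (\ref{zeta}), while $E\ge0$ by (\ref{pos}). Both limits must therefore vanish at $r=0$. For $r>0$ the same relation bounds $|k|$ by a locally bounded multiple of $E$. The equation $\partial_rE=\frac12Lk^2$ holds in the limit by dominated convergence, and it forces the limit of $E$ to vanish identically. By (\ref{far}),
\begin{equation}\label{Estar}
E_*=0 .
\end{equation}

\section{Completeness and the Event Horizon}

From now on the constants may depend on the solution. We first examine the flat region $r\le0$. There $s'=0$, so $a$ depends on $v$ alone. For bounded $v$, the rays with $u$ large enough have never left this region, and they have $k=0$ by (\ref{out}). On these rays $\rho$, $n$ and $E$ are independent of $u$, by (\ref{rad}). We call their values $\rho_-(v)$, $n_-(v)$ and $E_-(v)$. Then $a=\rho_-'$ throughout $r\le0$, and (\ref{out}) gives
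\begin{equation}\label{left}
(\ln n_-)'=(1+b^2)\rho_-'-(1-b^2)E_-,\qquad
E_-'=b^2(E_-+\rho_-')^2-E_-^2+T .
\end{equation}

Since $k\ge0$ for $r\le0$, the quantity
\begin{equation}
\Delta(v)=\rho_-(v)-\rho[v,0]=\int_{-\infty}^0\frac k\zeta\,dr
\end{equation}
is non-negative. By (\ref{dots}) its derivative is the value of $-r_vk/\zeta$ at $r=0$, which is non-positive for $v\ge v_2$ by (\ref{untrap}). So $\Delta$ is bounded. By (\ref{rad}), $\ln n_-$ differs from $\ln n[v,0]$ by at most $C\Delta$, and hence it is bounded as well. Integrating the first equation in (\ref{left}), we find
\begin{equation}\label{key}
\rho_-(v)=\mu I(v)+O(1),\qquad I(v)=\int_0^vE_-\ge0,\qquad \mu=\frac{1-b^2}{1+b^2}\in(0,1).
\end{equation}
In particular $\rho_-$ is bounded below.

Consider now a geodesic with affine parameter $\tau$. It satisfies
\begin{equation}\label{geo}
\ddot u+2\rho_u\dot u^2=0,\qquad \ddot v+2a\dot v^2=0,\qquad e^{2\rho}\dot u\dot v=\varepsilon\in\{1,0,-1\},
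\end{equation}
so $u$ and $v$ are monotonic along it. Suppose that it cannot be continued beyond a finite value of $\tau$. We cannot have $v\to-\infty$, since the geodesic would then be a straight line in the vacuum region.

If $v$ stays bounded, then $\sup_v|\rho_u|$ is integrable in $u$. Indeed, it vanishes for large positive $u$ and obeys (\ref{rhou}) for large negative $u$. By (\ref{geo}), $\dot u$ and $\dot v$ stay bounded and the geodesic can be continued.

The remaining case is $v\to\infty$. Put $\chi=1/\dot v>0$. Then $\dot\chi=2a$ is bounded, so $\chi$ has a limit. This limit is zero, because $v=\int d\tau/\chi$ diverges. Along the geodesic,
\begin{equation}
\frac{d\ln\chi}{dv}=2a,\qquad \frac{dr}{dv}=r_v-\frac{\varepsilon\chi^2}{2L}.
\end{equation}
By (\ref{bounds}) and (\ref{untrap}), at late times $dr/dv\ge c/2$ whenever $r\ge0$. There are thus two possibilities. If the geodesic eventually stays in $r\ge0$, then $r$ grows at least linearly in $v$ and $\int|a|\,dv$ converges by (\ref{bounds}). Otherwise it eventually stays in $r<0$, where $\ln\chi=2\rho_-+{\rm const}$ is bounded below by (\ref{key}). In neither case can $\chi$ tend to zero. All geodesics are therefore complete, and (A) is proved.

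We turn to (B). If $M_0>0$, the second equation in (\ref{left}) shows that $E_->0$ from some time on. With $\lambda=1+\mu$, it also gives
\begin{equation}
(\ln E_-)'\ge b^2\left[2\lambda(E_-+\rho_-')-\lambda^2E_-\right]-E_- .
\end{equation}
We integrate this using (\ref{key}) and $b^2\lambda^2-1=-\mu^2$, and obtain $\ln E_-\ge-\mu^2I-C$. The derivative of $e^{\mu^2I}$ is then bounded below by a positive constant. Since $\Delta$ is bounded, (\ref{key}) gives
\begin{equation}\label{log}
\rho[v,0]\ge\mu^{-1}\ln v-C .
\end{equation}
Write the curve $r=0$ as $u=U(v)$. Then $U'=2Lr_ve^{-2\rho}\le Cv^{-2/\mu}$, which is integrable. By (\ref{untrap}), the rays with $u<U(\infty)$ escape, while the others remain in $r<0$ for all $v\ge v_2$. Hence $u_H=U(\infty)$ is finite and the ray $u=u_H$ is an event horizon. Behind it lies the infinite flat quadrant $u\ge u_H$, $v\ge v_2$.

Along an escaping ray $\rho$ tends to a limit $\rho_\infty(u)$. The retarded time $\hat u$ of distant observers is defined by $d\hat u=e^{2\rho_\infty}du$, and it tends to $-\infty$ with $u$. By (\ref{bounds}) and (\ref{untrap}), $\rho_\infty(U(v))=\rho[v,0]+O(1)$. So $d\hat u/dv$ is bounded below by a positive constant along $r=0$, and $\hat u\to\infty$ as $u\to u_H$. Future null infinity is therefore complete.

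Taking $v\to\infty$ in (\ref{rad}) gives
\begin{equation}\label{loss}
\frac{d\rho_\infty}{d\hat u}=\frac{k_\infty}2,\qquad \frac{dE_\infty}{d\hat u}=-\frac{k_\infty^2}4 .
\end{equation}
Thus $k_\infty/2\pi$ is the instantaneous temperature, and $E_\infty$ is the analogue of the Bondi mass of refs.[16]. The function $k_\infty$ is differentiable, because $\partial_rk$ obeys, along outgoing rays, a linear equation whose coefficients and source are $O(r^{-2})$. The Hawking flux is given by the Schwarzian derivative [2],
\begin{equation}
\mathcal F=-\frac N{24\pi}\{u,\hat u\}=\frac\kappa{4\pi}\Big(k_\infty^2+2\frac{dk_\infty}{d\hat u}\Big).
\end{equation}
As $\hat u\to-\infty$ we have $k_\infty\to0$ and $E_\infty\to M_0$, by integrating (\ref{outr}) from $v=0$. As $\hat u\to\infty$ both tend to zero, by section six and (\ref{Estar}). Hence $\int\mathcal F\,d\hat u=\kappa M_0/\pi$, which proves (B).

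\section{The Degenerate Lagrangians}

The mechanism behind (C) is the one found in refs.[4], and discussed for the action (\ref{act}) in ref.[11]. We have to check that it operates for smooth data, and inside the region which those data determine.

Let $r_c\ge0$ be the largest solution of $h'=-1$. For $r>r_c$ we still have $s>0$ and $\beta>0$, so (\ref{wave}), (\ref{curv}) and the solution of (\ref{ode}) remain valid there. Given $M_0>0$, choose $r_0>r_c$ with $B'(r_0)\le M_0/2$. This is possible because $B'(r_c)=0$. On the ray $u_0=-2r_0$, equation (\ref{ode}) gives
\begin{equation}
Y_v=\tfrac12B'(r_0)-M(v)+O(v),
\end{equation}
with an error that is uniform in the flux. Fix $V\le V_0$ so that the error is at most $M_0/4$ for $v\le V$. Then take any flux of energy $M_0$ supported in $[0,V/6]$. On this ray $Y_v\le M_0/2$ for $v\le V/6$, and $Y_v\le-M_0/2$ for $V/6\le v\le V$. Consequently $Y(u_0,V)<Y(u_0,v)$ for all $0\le v<V$.

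We now increase $u$, keeping $0\le v\le V$. Since $Y_{uv}<0$, both $Y(u,V)-Y(u,v)$ and $Y_v(u,V)$ decrease. On each outgoing segment the minimum of $r$ is therefore at $v=V$, and $Y(u,V)\le Y(u,0)-d$ for a fixed $d>0$. The solution continues as long as this minimum stays away from $r_c$, because $X\le X_0$ and $Y\le Y_0$ then bound the right-hand sides of (\ref{wave}). But $Y(u,0)\to B(r_c)$ as $u\to-2r_c$. Hence $r(u,V)\to r_c$ as $u$ approaches some $u_*<-2r_c$.

On the ingoing ray $v=V$, for $u_0\le u<u_*$, we have $Y_v\le-M_0/2$ and $Y_u\le Y_u(u,0)\le-\frac12B'(-u_*/2)<0$. Also $\rho$ is bounded above, so the affine length $\int e^{2\rho}du$ is finite. From (\ref{curv}),
\begin{equation}
R=\frac{2s'J}{s}\Big(1+\frac{4e^{-2\rho}Y_uY_v}{s^2J^2}\Big)\ge c\,\frac{s'}{s^3}
\end{equation}
for some $c>0$. The integral of $s'/s^3$ diverges at $r_c$, so $R$ is unbounded. This proves (C).

To conclude, every Lagrangian in our family has regular classical black holes, but only the non degenerate ones stay regular under arbitrary collapse once the back-reaction is included. For these the whole space-time is geodesically complete and the radiated energy equals the infalling energy. The criterion suggested in ref.[5] is thus exact in this family.

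The result has limits. It concerns the large $N$ equations with ingoing matter, and does not cover models with an inner horizon. The infalling fields continue into the flat interior, so their information is not returned to the outside. Finally, the coupling $A$ tends to $-\infty$ in that interior, and this feature cannot be dispensed with. The field $X$ is proportional to the generalised entropy, and (\ref{conXY}) makes $e^{-X}$ convex along outgoing rays. If $X_v<0$ at one point and $A$ were bounded below, then $e^{2\rho}=e^{2X-2A}$ would be $O(v^{-2})$ and the ray would be incomplete. This is a two dimensional form of the quantum singularity theorems [17]. Our solutions do contain such points, since $X_v\to-E_-$ as $r\to-\infty$. They evade those theorems because the generalised second law fails on these interior rays.

\begin{thebibliography}{99}
\bibitem{1} S. W. Hawking, Commun. Math. Phys. {\bf 43} (1975) 199.
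\bibitem{2} N. D. Birrell and P. C. W. Davies, {\it Quantum Fields in Curved Space} (Cambridge University Press, 1982).
\bibitem{3} C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. {\bf D45} (1992) R1005.
\bibitem{4} J. G. Russo, L. Susskind and L. Thorlacius, Phys. Lett. {\bf B292} (1992) 13; T. Banks, A. Dabholkar, M. R. Douglas and M. O'Loughlin, Phys. Rev. {\bf D45} (1992) 3607.
\bibitem{5} N. Mohammedi, {\it A Non Degenerate Semi-Classical Lagrangian for Dilaton-Gravity in Two Dimensions}, hep-th/9205053.
\bibitem{6} A. Bilal and C. G. Callan, Nucl. Phys. {\bf B394} (1993) 73; S. P. de Alwis, hep-th/9206020.
\bibitem{7} S. B. Giddings and A. Strominger, hep-th/9207034.
\bibitem{8} J. G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. {\bf D46} (1992) 3444; S. Bose, L. Parker and Y. Peleg, hep-th/9502098.
\bibitem{9} T. Banks and M. O'Loughlin, hep-th/9212136; M. Trodden, V. F. Mukhanov and R. H. Brandenberger, hep-th/9305111; O. B. Zaslavskii, hep-th/9804089.
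\bibitem{10} D. A. Lowe and M. O'Loughlin, hep-th/9305125.
\bibitem{11} J. Barenboim, A. V. Frolov and G. Kunstatter, arXiv:2405.13373 and arXiv:2503.03191.
\bibitem{12} D. A. Easson, arXiv:2606.09983.
\bibitem{13} C. Garc\'ia-P\'erez, F. J. Mara\~n\'on-Gonz\'alez, J. Navarro-Salas and S. Pla, arXiv:2607.07806.
\bibitem{14} D. A. Lowe, Phys. Rev. {\bf D47} (1993) 2446; R. Parentani and T. Piran, Phys. Rev. Lett. {\bf 73} (1994) 2805.
\bibitem{15} Y. Park and A. Strominger, hep-th/9210017; A. Bilal, hep-th/9301021.
\bibitem{16} A. Ashtekar, V. Taveras and M. Varadarajan, Phys. Rev. Lett. {\bf 100} (2008) 211302; A. Ashtekar, F. Pretorius and F. M. Ramazano\u{g}lu, arXiv:1012.0077.
\bibitem{17} A. C. Wall, Class. Quantum Grav. {\bf 30} (2013) 165003; N. Engelhardt and I. Nagar, arXiv:2605.05326.
\end{thebibliography}

\end{document}
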